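\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sign}{\operatorname{sign}}

\title{Detection and Recovery of Communities from Network Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the infection times of an SI epidemic reveal about the communities of an unobserved graph. The graph is a two-community stochastic block model with edge probabilities $a/n>b/n$, mean degree $d=(a+b)/2>1$ and assortativity $\theta=(a-b)/(a+b)$. For a single cascade we find a sharp threshold. If $a>7b+2$, the unlabeled infection times of one large outbreak detect the communities and give consistent estimators of $a$ and $b$. If $a<7b+2$, the cascade is asymptotically indistinguishable from a cascade on an Erd\H{o}s--R\'enyi graph. When $d\to\infty$, the threshold becomes $\theta=3/4$. We then consider several cascades on the same graph, with $d\ge\log^8n$. Up to logarithmic factors, $\min\{d^2,n^{2-2\theta},n\}$ cascades suffice to classify almost all vertices. On directed graphs, no estimator beats random guessing with fewer cascades. On undirected graphs, we prove this lower bound with $d$ in place of $d^2$.
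\end{abstract}

\section{Introduction}

A process that spreads through a network is often easier to observe than the network. We learn when people fall ill or adopt a product, but seldom who passed it on to them. Such a record of infection times is called a \emph{network cascade}. Much of the theory concerns the reconstruction of all edges from many cascades \citep{GLK,NS,ACKP}. More recently, \citet{MS} and \citet{BMS} showed that a few cascades reveal vertices of very high degree. \citet{DMT} asked what a single cascade reveals, and showed that it locates a planted dense subgraph with $n^\alpha$ vertices when $\alpha>1/2$.

The structures in these last three works consist of vertices of unusually large degree, and they are found through the burst of infections that they cause. Communities of equal size and equal degree cause no burst, and to first order they leave the epidemic curve unchanged. Algorithms that look for communities in cascade data have been developed and tested by \citet{BBM}, \citet{Pei} and \citet{PTL}. As \citet{DMT} note about the last of these works, the evidence is empirical. We know of no earlier threshold for either detecting or recovering communities in this setting.

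In this paper we address both questions for the stochastic block model with two symmetric communities. The key object is the \emph{imbalance} of the cascade, the difference between the numbers of infected vertices in the two communities. The first few infections favor one community by chance, and this advantage is inherited. After $k$ infections the imbalance has order $k^\gamma$, where
\begin{equation}\label{eq:gamma}
 \gamma:=\frac{\theta d-1}{d-1}=\frac{a-b-2}{a+b-2},
\end{equation}
provided that $\gamma>1/2$. An imbalanced epidemic depletes its own neighborhood, which slows it down by a relative amount $n^{2\gamma-2}$. This exceeds the statistical noise $n^{-1/2}$ exactly when $\gamma>3/4$, that is, when $a>7b+2$. We prove that the slowdown can be measured without knowing $a$ or $b$, and that below this threshold the cascade carries no other signal.

Recovering the communities takes more cascades. For $\theta>1/2$ and large degree, each cascade shifts the infection times of the two communities in opposite directions by about $n^{\theta-1}$. We show that principal component analysis finds this shift from about $n^{2-2\theta}$ cascades. This holds even when the shift is far smaller than the bias of order $d^{-1/2}$ that each vertex receives from its own degree. Two simpler procedures use about $d^2$ and about $n$ cascades. On directed graphs, the best of the three is optimal up to logarithmic factors.

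When the graph is observed, the block model can be told from an Erd\H{o}s--R\'enyi graph as soon as $(a-b)^2>2(a+b)$ \citep{MNS}. The threshold for a cascade is much higher, and it does not vanish as the degree grows. Guarantees for communities without observed edges are known for other dynamics, namely linear diffusions \citep{SST} and Markov chains with block structure \citep{SPY}. Our main recovery procedure applies the covariance method of \citet{SST} to infected sets. The two simpler ones are related to the first-edge algorithm of \citet{ACKP} and to the similarity graphs of \citet{PTL}. For unlabeled infection times, \citet{LK} construct non-isomorphic graphs on which these times have the same law.

Finally, the exponent $\gamma$ has a classical origin. First-passage percolation on block models is approximated by a multitype branching process \citep{KK}, and $\gamma$ is the ratio of its two growth rates. The transition at $\gamma=1/2$ is well known for such processes and for urns \citep{Fre,Jan}. The transition at $\gamma=3/4$ is a different one. It comes from the depletion of susceptible vertices, which the branching approximation ignores.

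Section~\ref{sec:setup} states the model and the results. Section~\ref{sec:curve} collects the probabilistic estimates on the exploration. Section~\ref{sec:single} derives the single-cascade threshold from them. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds for recovery, and Section~\ref{sec:proofs} proves the estimates of Section~\ref{sec:curve}.

\paragraph{Notations}
We write $L:=\log n$. Constants $c,C>0$ may change from line to line. They depend only on $\theta$ and, when $d$ is constant, on $d$. We write $A\lesssim B$ if $A\le L^CB$ for large $n$. An event holds \emph{w.h.p.} if its probability tends to one, and \emph{w.o.p.} (with overwhelming probability) if its probability is $1-n^{-\omega(1)}$. On $\mathbb R^n$ we use $\ip fg:=\frac1n\sum_vf_vg_v$ and $\|f\|^2:=\ip ff$. The Euclidean norm is $|f|_2$, and products of vectors are coordinatewise. For matrices, $\|\cdot\|$ is the operator norm. We use Bernstein's inequality for scalars, vectors and matrices \citep{Tro}.

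\section{Definitions and Main Results}\label{sec:setup}

\subsection{Graph and cascade model}

The vertices $v\in V=\{1,\dots,n\}$ carry independent uniform labels $\sigma_v\in\{-1,1\}$. Fix $\theta\in[0,1)$. The mean degree $d$ is either a constant larger than $1$, or tends to infinity with $d\le n/2$. Set
\[
 p_{uv}:=\frac dn(1+\theta\sigma_u\sigma_v),\qquad a:=d(1+\theta),\qquad b:=d(1-\theta).
\]
In the \emph{undirected model}, given $\sigma$, each pair $\{u,v\}$ is an edge of $G$ independently with probability $p_{uv}$. In the \emph{directed model}, the same holds for each ordered pair, and an edge $u\to v$ transmits only from $u$ to $v$. The case $\theta=0$ is the Erd\H{o}s--R\'enyi graph.

A cascade starts at a uniform source and gives each edge an independent exponential passage time of rate $1$. The exploration (or infection) time $T(v)\in[0,\infty]$ is the weighted distance from the source to $v$. The vertices are explored in the order $u_1,u_2,\dots$, at times $0=t_1<t_2<\cdots$. We set $t_k=\infty$ if fewer than $k$ vertices are reached. Several cascades always share the same graph, with independent sources and passage times. Neither $G$ nor $\sigma$ is observed.

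\subsection{Main results}

Let $m:=\lfloor n/L\rfloor$ and $m':=\lfloor n/L^2\rfloor$. We call $\{t_m<\infty\}$ a \emph{large outbreak}. For constant $d$, its probability tends to the survival probability of a Poisson$(d)$ branching process \citep{BJR}. It tends to one if $d\to\infty$. On a large outbreak, define
\begin{equation}\label{eq:estimators}
 \hat d_k:=\frac{-n\log(1-k/n)}{\sum_{j\le k}(1-e^{-(t_k-t_j)})},\qquad
 \Delta:=\frac{\hat d_{m'}}{\hat d_m}-1,\qquad
 \hat\gamma:=1+\frac{\log|\Delta|}{2L},\qquad
 \hat\theta:=\hat\gamma+\frac{1-\hat\gamma}{\hat d_m}.
\end{equation}
These statistics use only $n$ and the unlabeled times. The exponent $\gamma$ in \eqref{eq:gamma} is constant when $d$ is constant, and tends to $\theta$ when $d\to\infty$.

\begin{theorem}[Detection and estimation from a single cascade]\label{thm:single}
Consider either model, with $\theta>0$.
\begin{enumerate}
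\item[(i)] If $\lim\gamma>3/4$, then on a large outbreak $\hat d_m/d\to1$ and $\hat\theta\to\theta$ in probability, and $|\Delta|>L^3/\sqrt n$ w.h.p. On an Erd\H{o}s--R\'enyi graph, a large outbreak has $|\Delta|\le L^3/\sqrt n$ w.h.p.
\item[(ii)] If $\lim\gamma<3/4$, then the law of $(u_k,t_k)_{k\ge1}$ is within total variation distance $o(1)$ of its law on the Erd\H{o}s--R\'enyi graph with the same $d$.
\end{enumerate}
\end{theorem}

For constant $a$ and $b$, the two cases are $a>7b+2$ and $a<7b+2$.

Our second result concerns the labels. The \emph{overlap} of an estimator $\hat\sigma\in\{-1,1\}^n$ is $|\ip{\hat\sigma}\sigma|$. Here estimators may depend on $d$ and $\theta$.

\begin{theorem}[Recovery of the communities]\label{thm:recovery}
Let $\theta\in(0,1)$ and $L^8\le d\le n/2$, and set
\[
 r^\star:=\min\{d^2,\ n^{2-2\theta},\ n\}.
\]
Suppose that $r$ cascades are observed, with the identities of the vertices. There is a constant $C=C(\theta)$ such that the following hold.
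\begin{enumerate}
\item[(i)] In both models, if $r\ge r^\star L^C$, a polynomial-time estimator has overlap tending to $1$ in probability.
\item[(ii)] In the directed model, if $r\le r^\star L^{-C}$, every estimator has overlap tending to $0$ in probability.
\item[(iii)] In the undirected model, the conclusion of (ii) holds if $r\le\min\{d,n^{2-2\theta},n\}L^{-C}$.
\end{enumerate}
\end{theorem}

Thus the number of cascades is determined up to logarithmic factors throughout the directed model, and in the undirected model when $d\ge\min\{n^{2-2\theta},n\}$. For sparser undirected graphs, the gap between $d$ and $r^\star$ remains open. So does the critical case $\lim\gamma=3/4$ of Theorem~\ref{thm:single}.

\subsection{Overview of the proofs}

For a single cascade we average over the graph. The rate of the exploration then differs from the Erd\H{o}s--R\'enyi rate by a factor $1+\theta yz$, where $y$ and $z$ are the mean labels of the infectious and of the unexplored vertices. A Lyapunov function bounds $y$ and $z$ during the whole cascade, which gives Theorem~\ref{thm:single}(ii). Part (i) follows from identity \eqref{eq:identity} below, which expresses the squared imbalance through the exploration times.

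For many cascades we cannot average over the graph in this way, because it is shared. We therefore expand the explored set to second order on a fixed graph (Proposition~\ref{prop:expansion}). In every direction orthogonal to $\one$ and $\sigma$, it equals a deterministic degree bias plus a small error. This expansion drives both bounds. It shows that the covariance matrix has a single spike, along $\sigma$. It also controls the second moment of the likelihood of one vertex whose in-neighbors are unknown.

\section{Exploration Curve with and without Communities}\label{sec:curve}

From now on we multiply time by $d$, so that edges transmit at rate $\kappa:=1/d$. The results of this section are proved in Section~\ref{sec:proofs}.

\subsection{Exploration averaged over the graph}

With sums over the vertices explored by time $t$, define
\[
 X(t):=\sum_ue^{-\kappa(t-T(u))},\qquad Y(t):=\sum_u\sigma_ue^{-\kappa(t-T(u))},\qquad M(t):=\sum_u\sigma_u.
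\]
Let $S:=\sum_{v\in V}\sigma_v$. Let $U(t)$ be the number of unexplored vertices, and $D(t):=S-M(t)$ the sum of their labels. A subscript $k$ denotes the value at time $t_k$.

Give non-edges an infinite passage time. Given $\sigma$, the passage times of the pairs are then independent, with tails $1-p_{uv}(1-e^{-\kappa s})$. Each pair is used in one direction only, so a single cascade has the same law in both models. In the filtration generated by $\sigma$ and the cascade, an unexplored vertex $v$ is explored at rate
\begin{equation}\label{eq:rate}
 \sum_{u:T(u)<t}\frac{\kappa p_{uv}e^{-\kappa(t-T(u))}}{1-p_{uv}(1-e^{-\kappa(t-T(u))})}
 =\frac{X+\theta\sigma_vY}{n}\bigl(1+O(\varrho)\bigr),\qquad \varrho:=\frac{\min\{d,t\}}n.
\end{equation}
The last factor lies between $1$ and $C$. Without it, the total rate and the total rate weighted by labels are
\begin{equation}\label{eq:total}
 \lambda:=\frac{XU+\theta YD}n,\qquad \lambda':=\frac{XD+\theta YU}n.
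\end{equation}
The ratios $y:=Y/X$ and $z:=D/U$ are constant between explorations. Let $s_k:=\sigma_{u_k}$. Given $\sigma$, the first $k$ explorations and $t_{k+1}<\infty$, the mean of $s_{k+1}$ is
\begin{equation}\label{eq:mean}
 \bar s_k=\frac{z_k+\theta y_k}{1+\theta y_kz_k}+O(\varrho)
 =z_k+\theta y_k\frac{1-z_k^2}{1+\theta y_kz_k}+O(\varrho).
\end{equation}
The last fraction lies in $[0,1+|z_k|]$. Finally, set
\[
 J(t):=\int_0^t\Bigl(\frac{(1+X)U}{n^2}\Bigr)^{1/4}ds.
\]

\begin{lemma}[Exploration without communities]\label{lem:null}
If $\theta=0$, then w.h.p.\ no vertex is explored after time $L^3$, and $J(L^3)=o_\pr(L)$.
\end{lemma}

\begin{proposition}[Upper bound on the imbalance]\label{prop:upper}
Fix $g\in(1/2,3/4)$ with $g>\lim\gamma$. Let $\delta_n\to0$, and let $\tau\le L^3$ be a stopping time with $J(\tau)\le\delta_nL$. Then w.h.p.
\[
 \sup_{t\le\tau}\Bigl(\frac{Y^2}X+\frac{D^2}{U+1}\Bigr)\le n^{2g-1+o(1)}.
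\]
\end{proposition}

\begin{proposition}[Order of the imbalance]\label{prop:order}
Suppose that $\lim\gamma>1/2$. On $\{t_m<\infty\}$, both $|M_m|/m^\gamma$ and its inverse are tight, and
\[
 \lim_{j\to\infty}\limsup_{n\to\infty}\ \pr\bigl(t_m<\infty,\ \sign M_m\ne\sign y_j\bigr)=0.
\]
The same holds with $m'$ in place of $m$.
\end{proposition}

\subsection{Exploration on a fixed graph}

Here $d\ge L^8$, and $\pr_G,\E_G$ are conditional on $(G,\sigma)$. Let $A_{vu}=1$ if $u$ can transmit to $v$, and $A_{vu}=0$ otherwise. Set
\[
 P:=A/d,\qquad B:=P-\tfrac1n(\one\one^\top+\theta\sigma\sigma^\top).
\]
Let $x(t)\in\{0,1\}^n$ be the indicator of the explored set, $\rho:=\ip\one x$ and $\mu:=\ip\sigma x=M/n$. Given the graph, an unexplored vertex $v$ is explored at rate $(Px)_v$, and
\begin{equation}\label{eq:Px}
 Px=\rho\one+\theta\mu\sigma+Bx.
\end{equation}
We use the small parameters
\[
 \varepsilon:=n^{\max\{\theta,1/2\}-1},\qquad \beta:=L/\sqrt d,\qquad \nu:=d^{-1/2}+\varepsilon.
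\]
Note that $r^\star=\min\{d^2,\varepsilon^{-2}\}$.

\begin{lemma}[Good graphs]\label{lem:good}
W.o.p., the pair $(G,\sigma)$ has the following properties, in which case we call it \emph{good}.
\begin{enumerate}
\item[(a)] $|S|\le L\sqrt n$ and $\|B\|\le\beta$. Each vertex has $(1+\theta+O(\beta))d/2$ in-neighbors with its own label and $(1-\theta+O(\beta))d/2$ with the other label, and likewise for out-neighbors. If $d\le\sqrt n$, the off-diagonal entries of $P^2$ and $PP^\top$ are at most $L^2/d^2$.
\item[(b)] The total rate out of any set of $k$ vertices is $k(1+O(\beta+k/n))$, and is at least $c\min\{k,n-k\}$. Moreover $\E_G\,x_v(t_k)\le Ck/n$ for all $v$ and $k$.
\item[(c)] W.o.p.\ under $\pr_G$, we have $t_n\le L^2$, $|\mu(t)|\lesssim\varepsilon\sqrt{\rho(t)}$ for all $t$, and $|(Bx(t))_v|\lesssim d^{-1/2}$ for all $v$ and $t<T(v)$.
\end{enumerate}
\end{lemma}

In particular, for every $d$ in our range, w.h.p.\ $\varrho\le L^8/n$ up to the last exploration.

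\begin{proposition}[Second-order expansion]\label{prop:expansion}
Let $(G,\sigma)$ be good and let $H(s):=-s\log s$. For every $k\le n$ and every $f$ orthogonal to $\one$ and $\sigma$ with $\|f\|\le1$,
\[
 \E_G\Bigl[\bigl(\ip f{x(t_k)}-H(1-k/n)\ip f{B\one}\bigr)^2\Bigr]\lesssim\frac kn\Bigl(\nu^4+\frac1n\Bigr).
\]
\end{proposition}

\section{Detection from a Single Cascade}\label{sec:single}

\subsection{Estimation above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Let $\Gamma:=\frac1n\int_0^tX$ and $\Gamma':=\frac\theta n\int_0^tY$. By \eqref{eq:rate}, all unexplored vertices with label $\pm1$ have the same cumulative rate, which w.h.p.\ equals $(\Gamma\pm\Gamma')(1+O(L^8/n))$. Following \citet{Sel}, we realize the cascade with independent standard exponential thresholds: a vertex is explored when its cumulative rate reaches its threshold. In each community, the empirical distribution function of the thresholds is uniformly within $O_\pr(n^{-1/2})$ of its mean. Hence
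\[
 \frac{U\pm D}n=e^{-\Gamma\mp\Gamma'}+O_\pr(n^{-1/2})
\]
uniformly up to the last exploration. Multiplying the two relations and using $S=O_\pr(\sqrt n)$ gives
\begin{equation}\label{eq:identity}
 e^{-2\Gamma_k}=\Bigl(1-\frac kn\Bigr)^2-\Bigl(\frac{M_k}n\Bigr)^2+O_\pr(n^{-1/2}).
\end{equation}
Undoing the time change shows that the denominator of $\hat d_k$ equals $n\Gamma_k/d$. For $k\in\{m',m\}$, taking logarithms in \eqref{eq:identity} therefore yields
\[
 \frac d{\hat d_k}=1+\bigl(1+o_\pr(1)\bigr)\frac{M_k^2}{2nk}+O_\pr\Bigl(\frac{L^2}{\sqrt n}\Bigr).
\]
In particular $\hat d_m/d\to1$. If $\theta=0$, the labels are independent of the cascade, so $M_k=O_\pr(\sqrt k)$ and $\Delta=O_\pr(L^2/\sqrt n)$.

Now let $\lim\gamma>3/4$. By Proposition~\ref{prop:order}, $M_k^2/(nk)$ has exact order $k^{2\gamma-1}/n$ in probability. Its value at $k=m$ dominates both its value at $k=m'$ and the error term. Thus $\Delta=n^{2\gamma-2+o_\pr(1)}$, which gives the test and $\hat\gamma-\gamma\to0$. Since $\theta=\gamma+(1-\gamma)/d$, we also get $\hat\theta\to\theta$.
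\end{proof}

\subsection{Impossibility below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
Under both laws, the sequence of vertices is uniform given the times, by exchangeability. So it is enough to compare the times.

Let $\lambda^\theta$ be the exact total rate in \eqref{eq:rate}. Let $\lambda^0$ be the same expression with $p_{uv}=d/n$; it is a function of the past exploration times. The ratio $\lambda^0/\lambda^\theta$ lies in $[c,C]$. Let $\tau:=L^3\wedge\inf\{t:J(t)\ge\delta_nL\}$, which is also determined by the times. By Lemma~\ref{lem:null}, we can choose $\delta_n\to0$ so that, on the Erd\H{o}s--R\'enyi graph, w.h.p.\ nothing is explored after $\tau$.

On the block model, take $g$ as in Proposition~\ref{prop:upper}. By \eqref{eq:total}, w.h.p.
\[
 I(\tau):=\int_0^\tau\frac{(\lambda^\theta-\lambda^0)^2}{\lambda^\theta}\,dt
 \le C\int_0^\tau\Bigl(\frac{Y^2D^2}{nX(U+1)}+n\varrho^2\Bigr)dt\le n^{4g-3+o(1)}\to0.
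\]
Multiply all rates by $\lambda^0/\lambda^\theta$. Under the resulting measure, the times have the Erd\H{o}s--R\'enyi law. Its density process $\mathcal Z$ is such that $\mathcal Z^2e^{-I}$ is a local martingale. Fix $\delta>0$ and stop at $\tau$ or when $I$ reaches $\delta$. The stopped density has variance at most $e^\delta-1$, and w.h.p.\ the stopping occurs at $\tau$. As $\delta$ is arbitrary, the two laws of the times up to $\tau$ are at total variation distance $o(1)$.

Given the past, the probability that nothing is explored after $\tau$ is $\exp(-\int_\tau^\infty\lambda^\theta)$, with the explored set frozen. This is at least $\exp(-C\int_\tau^\infty\lambda^0)$. The last quantity is a function of the times up to $\tau$. It tends to $1$ in probability on the Erd\H{o}s--R\'enyi graph, and hence also on the block model. So under both laws the cascade is w.h.p.\ over at time $\tau$.
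\end{proof}

\section{Recovery of the Communities}\label{sec:upper}

\subsection{Principal components of the explored sets}

The procedure $\mathrm{PCA}(k)$ takes, from each cascade, the indicator vector of the first $k$ explored vertices. It returns the signs of the top eigenvector of the sample covariance matrix of these vectors.

\begin{proposition}\label{prop:pca}
Let $\theta>0$ and $d\ge L^8$. The overlap tends to $1$ in probability for
\begin{enumerate}
\item[(i)] $\mathrm{PCA}(m)$, if $\theta>1/2$, $r\ge L^6\varepsilon^{-2}$ and $d\ge L^{C_0}/\varepsilon$ for a large constant $C_0$;
\item[(ii)] $\mathrm{PCA}(2)$, if $r\ge nL^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first bound the variance along $\sigma$ from below. Fix an odd $j$. On good graphs, Lemma~\ref{lem:good}(a) shows that the $\pr_G$-law of $(s_1,\dots,s_j)$ converges uniformly to the law under which $s_1$ is uniform and $s_{k+1}$ has conditional mean $\theta M_k/k$. This law is symmetric, so $\pr_G(M_j>0)\to1/2$. Moreover $|Y_j-M_j|\le j\kappa t_j\to0$, so $y_j$ and $M_j$ have the same sign w.h.p.

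We have $m^\gamma\sim m^\theta$, because $L/d\to0$. Proposition~\ref{prop:order} and Markov's inequality now show that both probabilities $\pr_G(\pm M_m\ge m^\theta/L)$ tend to $1/2$ in probability. Hence w.h.p.
\[
 \operatorname{Var}_G\mu(t_m)\ge\varepsilon^2/(2L^4).
\]
Define the covariance operator $\Sigma$ by $\ip f{\Sigma f}=\operatorname{Var}_G\ip f{x(t_m)}$. Then $\Sigma\one=0$. Let $\sigma^\circ$ be the normalized projection of $\sigma$ orthogonally to $\one$, so that $\|\sigma^\circ-\sigma\|\to0$. The last display gives $\ip{\sigma^\circ}{\Sigma\sigma^\circ}\ge\varepsilon^2/(2L^4)$.

By Proposition~\ref{prop:expansion}, every unit $f$ orthogonal to $\one$ and $\sigma$ has $\ip f{\Sigma f}\lesssim d^{-2}+\varepsilon^4+1/n$. For large $C_0$, this makes $\ip f{\Sigma f}=o(\varepsilon^2/L^4)$. The cross terms are bounded by the Cauchy--Schwarz inequality. So $\Sigma$ is within $o(\|\Sigma\|)$ of $\|\Sigma\|$ times the projection onto $\sigma^\circ$.

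The samples are independent given $G$ and satisfy $\|x\|\le1$. By Bernstein's inequality, the sample covariance is w.h.p.\ within $C(\sqrt{\|\Sigma\|L/r}+L/r)=o(\|\Sigma\|)$ of $\Sigma$. By the Davis--Kahan theorem, its top unit eigenvector is within $o(1)$ of $\pm\sigma$. Thus only $o(n)$ signs are wrong.

(ii) On a good graph, $\pr_G(u_1=u,u_2=v)=(1+O(\beta))P_{vu}/n$. In operator norm, $n$ times the covariance matrix of $x(t_2)$ is therefore
\[
 2\,\mathrm{Id}+P+P^\top-\tfrac4n\one\one^\top+O(\beta)=2\,\mathrm{Id}-\tfrac2n\one\one^\top+\tfrac{2\theta}n\sigma\sigma^\top+O(\beta).
\]
Its top eigenvector is asymptotically parallel to $\sigma$, with spectral gap $2\theta-o(1)$. Since $|x(t_2)|_2^2=2$, Bernstein's inequality bounds the sampling error in the displayed matrix by $O(\sqrt{nL/r})=o(1)$. We conclude as in (i).
\end{proof}

\subsection{Early coincidences in sparse graphs}

\begin{proposition}\label{prop:sparse}
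Let $L^8\le d\le\sqrt n$, $r=\lceil d^2L^3\rceil$ and $t^\star:=\log(n/(dL))$. W.h.p., two vertices are joined by an edge, in at least one direction, if and only if both are explored by time $t^\star$ in at least $L^{3/2}$ of the cascades.
\end{proposition}

\begin{proof}
Fix a good graph. For $u\ne v$ let $Q_{uv}(t):=\E_G[x_u(t)x_v(t)]$, and let $Q_{uu}:=0$. We show that $Q_{uv}(t^\star)\ge c/(d^2L)$ for adjacent pairs, and that $Q_{uv}(t^\star)\le C/(dL)^2$ for all others. Chernoff bounds then finish the proof.

By reversing paths, $n\E_Gx_u(t)$ is the expected size at time $t$ of a cascade from $u$ on the reversed graph. The rate estimate in Lemma~\ref{lem:good}(b) also holds there. So for $k\le n/L$, the time to reach $k$ vertices is dominated by a sum of independent exponentials with mean $\log k+O(1)$ and variance $O(1)$. This gives $\E_Gx_u(t^\star-1)\ge c/(dL)$. An edge $u\to v$ transmits during the last unit of time with probability $1-e^{-1/d}$, and the lower bound follows.

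For the upper bound, the row and column sums of $P$ are at most $1+C\beta$, and $\beta t^\star\le1$. Hence $\E_Gx_v(t)\le Ce^t/n$ for $t\le t^\star$. Entrywise, we have $\dot Q\le PQ+QP^\top+Ce^t(P+P^\top)/n$, and so
\begin{equation}\label{eq:pairs}
 Q(t^\star)\le\frac C{dL}\int_0^{t^\star}e^{-s}\,e^{sP}(P+P^\top)e^{sP^\top}ds.
\end{equation}
By induction, using $\|B\|\le\beta$, a product of $i$ factors $P$ or $P^\top$ maps a basis vector to a vector of Euclidean norm at most $4(1+C\beta)^i/\sqrt n+\beta^i$. Split a product of $j\ge3$ factors in the middle, and use $n^{-1/2}\le\beta^2$. This bounds its entries by
\[
 C(1+C\beta)^j\bigl(1/n+\beta^{\max\{3,j-1\}}\bigr).
\]
For a non-adjacent pair, the same bound holds for the terms of \eqref{eq:pairs} with $j=2$, by Lemma~\ref{lem:good}(a), and the term with $j=1$ vanishes. Expanding the exponentials bounds the $(u,v)$ entry of the integral by
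\[
 Ce^{t^\star}/n+C\sum_{i\ge1}3^i\beta^{\max\{3,i\}}\le C/(dL),
\]
where we used $d\ge L^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}(i)]
If $\theta>1/2$ and $d\ge L^{C_0}/\varepsilon$, use $\mathrm{PCA}(m)$. If $\theta\le1/2$ and $d\ge\sqrt n$, use $\mathrm{PCA}(2)$. In the remaining cases, $d\le\sqrt n$ and $d^2\lesssim r^\star$. Proposition~\ref{prop:sparse} then recovers an undirected block model with labels $\sigma$, mean degree at least $d$ and assortativity $\theta+o(1)$. By the norm bound in Lemma~\ref{lem:good}(a) and the Davis--Kahan theorem, the signs of its second adjacency eigenvector have overlap $1-o_\pr(1)$.
\end{proof}

\section{Lower Bounds for Recovery}\label{sec:lower}

Both lower bounds use the same change of measure. Let $\Q$ be a law under which $\sigma$ is uniform and independent of the cascades. For any estimator, Hoeffding's inequality gives
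\[
 \pr\bigl(|\ip{\hat\sigma}\sigma|\ge\delta\bigr)\le\pr\Bigl(\log\frac{d\pr}{d\Q}>\frac{\delta^2n}4\Bigr)+2e^{-\delta^2n/4}.
\]
So it suffices to find such a $\Q$ with
\begin{equation}\label{eq:criterion}
 \bigl(\log(d\pr/d\Q)\bigr)_+=o_\pr(n).
\end{equation}

\subsection{A bound for both models}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}(iii)]
Under $\Q$, let $(G,\sigma)$ keep its law. Let the cascades be independent of it and of each other, with each unexplored vertex explored at rate $\rho$. Recall that $h\log(h/\rho)-h+\rho\le(h-\rho)^2/\rho$. By \eqref{eq:Px} and Lemma~\ref{lem:good}, the relative entropy of one cascade on a good graph is at most
\[
 n\,\E_G\int_0^{t_n}\frac{\|\theta\mu\sigma+Bx\|^2}\rho\,dt\lesssim n\nu^2.
\]
The negative part of a log-likelihood ratio has mean at most $1$. Hence $\E_G(\log(d\pr/d\Q))_+\lesssim rn\nu^2$, and \eqref{eq:criterion} follows when $C$ is large.
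\end{proof}

\subsection{The directed model}

We now prove Theorem~\ref{thm:recovery}(ii). The previous argument also applies to directed graphs and covers $d\ge n/L$, so assume $d\le n/L$. Set $\eta:=1/d+\varepsilon$. We have $r\eta^2\le4L^{-C}$, where $C$ may be taken larger than all logarithmic exponents below. As $r\ge1$, this also makes $\nu$ smaller than any required power of $1/L$.

With more than $d$ cascades, the in-degrees can be estimated. We therefore include them in the reference law.

\paragraph{Step 1: Factorize the likelihood.}
Let $N_v$ be the in-neighborhood of $v$, and $\ell_v:=|N_v|$. Let $\pi_v$ be the law of $\ell_v$ given $\sigma$, and $\pi$ its unconditional law. Under $\Q$, the $\ell_v$ are independent with law $\pi$, and independent of $\sigma$. Given them, the cascades are independent, and $v$ is explored at rate $\ell_v/d$ times the explored fraction of $V\setminus\{v\}$. Call this rate $\bar h$. With in-neighborhood $N$, the true rate is $h_N:=\frac1d\sum_{u\in N}x_u$. Write
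\[
 q_N(t):=h_N(t)e^{-\int_0^th_N},\qquad \bar q(t):=\bar h(t)e^{-\int_0^t\bar h}.
\]
Given $G$, the density of a cascade is $\frac1n\prod_{v\ne u_1}q_{N_v}(T(v))$. In the directed model, the sets $N_v$ are independent given $\sigma$. On the event that all vertices are always explored, which holds w.o.p., the likelihood ratio of the labels, in-degrees and cascades is therefore
\begin{equation}\label{eq:factor}
 \frac{d\pr}{d\Q}=\prod_v\frac{\pi_v(\ell_v)}{\pi(\ell_v)}\,Z_v,\qquad
 Z_v:=\E_N\prod_i\frac{q_N^i(T^i(v))}{\bar q^i(T^i(v))}.
\end{equation}
Here $i$ runs over the cascades whose source is not $v$, and $N$ has the law of $N_v$ given $\sigma$ and $\ell_v$.

The mean of $\log(\pi_v(\ell_v)/\pi(\ell_v))$ is the mutual information of $\ell_v$ and $\sigma$. The law $\pi_v$ depends on $\sigma$ only through the number of other vertices with label $\sigma_v$, a $\mathrm{Bin}(n-1,1/2)$ variable. Given $N_v$ and the labels in $N_v\cup\{v\}$, this number is w.o.p.\ a shift of $\mathrm{Bin}(n-o(n),1/2+o(1))$. Both laws have entropy $\frac12\log(\pi en/2)+o(1)$, so the mutual information is $o(1)$. By Pinsker's inequality, the positive part of the logarithm also has mean $o(1)$. It remains to prove that $\sum_v(\log Z_v)_+=o_\pr(n)$.

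Fix $v$. Until time $T(v)$, a cascade coincides with the cascade $\mathcal C$ on $G-v$ that has the same source and passage times. Given $\sigma$, these cascades and $G-v$ are independent of $N_v$. Condition on $\sigma$, on $G-v$, on $\ell_v=\ell$, and on which $r'\le r$ cascades do not start at $v$. Except with probability $O(n^{-9})$, the block model $G-v$ is good, $d/2\le\ell\le2d$, and $\pi_v(\ell)\ge n^{-10}$. We assume this. From now on $x,\rho,\mu,S,B$ refer to $G-v$, and we write $n$ for $n-1$, which affects only constants.

Let $\Q_v$ be the law under which $T(v)$ has density $\bar q$ given $\mathcal C$, independently across cascades. Then $Z_v$ is the likelihood ratio of the $r'$ pairs $(\mathcal C,T(v))$ with respect to $\Q_v$. Let $(\cdot,\cdot)$ and $\|\cdot\|_*$ be the inner product and norm of $L^2$ for one such pair under $\Q_v$.

\paragraph{Step 2: Bound the Gram matrix of the scores.}
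For $u\ne v$, define
\[
 \psi_u(\mathcal C,t):=\frac1d\Bigl(\frac{x_u(t)-\rho(t)}{\bar h(t)}-\int_0^t(x_u-\rho)\,ds\Bigr),\qquad K_{uw}:=d^2(\psi_u,\psi_w).
\]
Evaluated at $T(v)$, the function $\psi_u$ is a stochastic integral against the compensated jump of $v$. The It\^o isometry and Lemma~\ref{lem:good}(b) give, as quadratic forms,
\[
 K=\E\int_0^\infty(x-\rho\one)(x-\rho\one)^\top\frac{e^{-\int_0^t\bar h}}{\bar h}\,dt
 \preceq C\sum_{k<n}\frac{n/k}{\min\{k,n-k\}}\,\E\bigl[(x-\rho\one)(x-\rho\one)^\top(t_k)\bigr].
\]
Lemma~\ref{lem:good}(b) then gives $K_{uu}\lesssim1$. Let $\zeta$ be the projection of $B\one$ orthogonally to $\one$ and $\sigma$. Decompose a unit vector $f$ along $\one$, $\sigma$ and their orthogonal complement. Proposition~\ref{prop:expansion} and Lemma~\ref{lem:good}(c) give
\[
 \E\ip f{x(t_k)-\tfrac kn\one}^2\lesssim\tfrac kn\bigl(\eta^2+\ip f\zeta^2\bigr).
\]
So, up to logarithmic factors, $K\preceq n\eta^2\,\mathrm{Id}+\zeta\zeta^\top$, where $|\zeta|_2^2\lesssim n/d$. The second eigenvalue of $K$ is thus $\lesssim n\eta^2$, and its trace is $\lesssim n$. It follows that
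\begin{equation}\label{eq:K}
 \max_{u,w}|K_{uw}|\lesssim1,\qquad \|K\|+\max_u\sum_wK_{uw}^2\lesssim n(\eta^2+1/d),\qquad \sum_{u,w}K_{uw}^2\lesssim n^2\eta^2.
\end{equation}
For the row sums we used $\sum_wK_{uw}^2\le K_{uu}\|K\|$.

\paragraph{Step 3: Linearize the likelihood.}
For a set $N$ of size $\ell$, let $\varphi_u:=\one\{u\in N\}-p_{uv}$ and $\alpha:=\frac1d\sum_u\varphi_u(x_u-\rho)$. Then
\begin{equation}\label{eq:hazard}
 h_N-\bar h=\frac1d\sum_{u\in N}(x_u-\rho)=\alpha+O(|\mu|+\rho|S|/n).
\end{equation}
Call $(N,\mathcal C)$ \emph{tame} if $\mathcal C$ satisfies Lemma~\ref{lem:good}(c) and $\sup_t|\alpha(t)|\lesssim d^{-1/2}$. Call $N$ \emph{typical} if $(N,\mathcal C)$ is tame w.o.p.\ over $\mathcal C$, and
\begin{equation}\label{eq:typical}
 \max_u|(K\varphi)_u|\lesssim1+\eta\sqrt d,\qquad |K\varphi|_2\lesssim\eta\sqrt{dn}.
\end{equation}
Without the conditioning on $|N|=\ell$, the $\varphi_u$ are independent and centered, with variance at most $2d/n$. The conditioning multiplies probabilities by at most $n^{10}$. By Bernstein's inequality, \eqref{eq:K} and Markov's inequality, $N$ is therefore typical w.o.p.

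Set $F_N:=\one\{(N,\mathcal C)\text{ tame}\}\,q_N/\bar q$ and $\Psi_N:=\sum_u\varphi_u\psi_u=\alpha/\bar h-\int_0^t\alpha$. We claim that, for typical $N$,
\begin{equation}\label{eq:linear}
 F_N=1+\Psi_N+R_N,\qquad \|R_N\|_*\lesssim\eta.
\end{equation}
On tame pairs, $h_N=\bar h$ after time $L^2$, and $|\int_0^t(h_N-\bar h)|\lesssim\nu$. Expanding the exponential and using \eqref{eq:hazard} gives
\[
 |R_N|\lesssim\varepsilon\rho^{-1/2}\one\{t\le L^2\}+\nu|\alpha|/\bar h+\varepsilon+\nu^2.
\]
The first term has norm $\lesssim\varepsilon$, because $\bar q\le2\rho$. For the second, \eqref{eq:typical} and $\sum_u|\varphi_u|\le4d$ give $\|\alpha/\bar h\|_*^2=\varphi^\top K\varphi/d^2\lesssim\nu^2$. On pairs that are not tame, $|R_N|\le C(n+t_n)$, and their contribution is negligible. Since $\varepsilon+\nu^2\le C\eta$, this proves \eqref{eq:linear}.

\paragraph{Step 4: Bound the truncated second moment.}
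Let $\tilde Z:=\E_N[\one\{N\text{ typical}\}\prod_iF_N(\mathcal C^i,T^i(v))]$. Then $\tilde Z\le Z_v$ and $\E_{\Q_v}\tilde Z=1-n^{-\omega(1)}$. Let $N'$ be an independent copy of $N$, and let $W:=(F_N-1,F_{N'}-1)$. Since $(F_N,1)\le1$, we have $0\le(F_N,F_{N'})\le1+W$. Therefore
\[
 \E_{\Q_v}\tilde Z^2\le\E\bigl[\one\{N,N'\text{ typical}\}\,e^{r|W|}\bigr],\qquad
 W=(\Psi_N+R_N,\Psi_{N'})+(\Psi_N,R_{N'})+(R_N,R_{N'}).
\]
The last term of $W$ is $\lesssim\eta^2$. Given a typical $N$, the first term is $\sum_uc_u\varphi'_u$, with $c_u=(K\varphi)_u/d^2+(R_N,\psi_u)$. By \eqref{eq:K}, \eqref{eq:typical} and \eqref{eq:linear},
\[
 \max_u|c_u|\lesssim\frac{1+\eta\sqrt d}{d^2}+\frac\eta d\lesssim\eta^2,\qquad
 \frac dn\sum_uc_u^2\lesssim\frac dn\Bigl(\frac{\eta^2dn}{d^4}+\frac{\eta^2\|K\|}{d^2}\Bigr)\lesssim\eta^4.
\]
Given a typical $N'$, the second term is a linear form in $\varphi$ with the same bounds. Apply Bernstein's inequality, absorbing the factor $n^{10}$ into one more logarithm. For some constant $C_1$ and all $s\ge1$,
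\[
 \pr\bigl(N,N'\text{ typical},\ |W|>sL^{C_1}\eta^2\bigr)\le4e^{-s}.
\]
As $r\eta^2L^{C_1}\to0$, we get $\E_{\Q_v}\tilde Z^2\le1+o(1)$. Hence $Z':=(1+1/n)\tilde Z$ tends to $1$ in $L^2(\Q_v)$.

Finally, $\E_\pr[1-\tilde Z/Z_v]=\E_{\Q_v}[Z_v-\tilde Z]=n^{-\omega(1)}$, so $Z_v\le Z'$ w.o.p.\ under $\pr$. Moreover,
\[
 \E_\pr\bigl[(\log Z_v)_+\one\{Z_v\le Z'\}\bigr]\le\E_{\Q_v}\bigl[Z'(Z'-1)_+\bigr]=o(1),
\]
uniformly in the conditioning. All exceptional events have probability $o(1/n)$, so summing over $v$ gives $\sum_v(\log Z_v)_+=o_\pr(n)$. With \eqref{eq:factor}, this proves \eqref{eq:criterion}. \qed

\section{Proofs of Section~\ref{sec:curve}}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:null}}

We may work in the undirected model. If $d$ stays above a constant larger than $1$, then w.h.p.\ all components of $G(n,d/n)$ have diameter $O(L)$ \citep{CL}. Summing passage times along shortest paths, with a union bound, shows that w.h.p.\ all finite exploration times are $O(dL)$. So $X\le1$ after some time $C_2dL$. If $d$ is constant, set $t':=C_2dL$.

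Suppose that $d\to\infty$. By \citet[Section~3.1]{DMT}, w.h.p.\ the number of edges leaving the first $k$ explored vertices is $(1+o(1))k(n-k)d/n$, uniformly in $k\le n/2$. Next let $ne^{-d/32}\le\ell\le n/2$. There are at most $e^{\ell(1+d/32)}$ sets of size $\ell$, and each has fewer than $d\ell/4$ boundary edges with probability at most $e^{-d\ell/16}$. So w.h.p.\ none has. The total rate is therefore at least $\min\{k,n-k\}/4$ until the first time $t'$ at which $U<ne^{-d/32}$. Hence $t'=O_\pr(L)$. If $d>32L$, all vertices are explored at time $t'$. Otherwise $dL=O(L^2)$. In every case the first claim follows.

By \eqref{eq:rate}, $XU/n$ is at most the total rate, so $\E\int_0^\infty XU/n^2\,dt\le1$. H\"older's inequality gives $J(t')=O_\pr(L^{3/4})$. If $d\to\infty$, the interval $[t',C_2dL]$ adds at most $CdLe^{-d/128}=o(L)$. Later times add at most $L^3(2/n)^{1/4}$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

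Set $w:=1+X$ and
\[
 F:=Y^2w^{-2g},\qquad Q:=\frac{D^2}{U+1},\qquad \Phi:=F+n^{1-2g}Q.
\]
Since $|Y|\le X$, we have $F/w\le w^{1-2g}\le1$. Between explorations, $X$ and $Y$ decay at rate $\kappa$. An exploration with label $s$ adds $(1,s,-1,-s)$ to $(X,Y,U,D)$. The jumps of $F$ and $Q$ are bounded. So the factor $1+O(\varrho)$ in \eqref{eq:rate} changes their drifts by $O(n\varrho)=O(L^3)$. Let $\mathcal L$ denote the drift computed without this factor.

By \eqref{eq:total} and $\lambda\le2XU/n$,
\[
 \mathcal LQ=\lambda\Bigl(\frac{D^2}{U(U+1)}+\frac1U\Bigr)-\frac{2D\lambda'}U\le2+\frac{2|YD|}n.
\]
The decay contributes at most $-2\kappa(1-g)F$ to $\mathcal LF$. The jumps contribute
\begin{align*}
 &\lambda Y^2\bigl((w+1)^{-2g}-w^{-2g}\bigr)+(2Y\lambda'+\lambda)(w+1)^{-2g}\\
 &\qquad\le-\frac{2g\lambda F}w+\frac{2\theta U}nF+\frac{2|YD|}nw^{1-2g}+C
 \ \le\ 2(\theta-g)\frac UnF+\frac{C|YD|}nw^{1-2g}+C.
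\end{align*}
The inequality $g\ge\gamma$ is equivalent to $\theta-g\le\kappa(1-g)$. So the terms proportional to $F$ have a nonpositive sum, and
\[
 \mathcal L\Phi\le C+C|YD|w^{1-2g}/n.
\]
Now $|Y|\le w^g\sqrt\Phi$ and $|D|\le n^{g-1/2}\sqrt{2U\Phi}$. As $1-g>1/4$,
\[
 \frac{|YD|}nw^{1-2g}\le C\Phi\Bigl(\frac wn\Bigr)^{1-g}\Bigl(\frac Un\Bigr)^{1/2}\le C\Phi\,\frac{dJ}{dt}.
\]
Thus $e^{-CJ}\Phi+CL^3(L^3-t)$, stopped at $\tau$, is a nonnegative supermartingale with initial mean $O(L^6)$. The maximal inequality gives $\sup_{t\le\tau}\Phi\le e^{C\delta_nL}L^7=n^{o(1)}$ w.h.p. We conclude with $Y^2/X\le1+2Fw^{2g-1}$. \qed

\subsection{Proof of Proposition~\ref{prop:order}}

The proof uses only that $m\to\infty$ and $m=o(n)$. We work on $\{t_m<\infty\}$, and let first $n\to\infty$ and then $j\to\infty$. Set $\epsilon_k:=k^{-1/2}\log k+k/n+n^{-1/3}$.

W.h.p., $|S|\le L\sqrt n$ and $\varrho\le L^8/n$. Before time $t_k$, the total rate is then $X(1+O(\epsilon_k))$. Its integrals between successive explorations are independent standard exponentials, for as long as the cascade survives. Also $X_k=k-\kappa\int_0^{t_k}X$. By Chernoff's and Azuma's inequalities, with probability tending to one,
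\begin{equation}\label{eq:Xk}
 X_k=(1-\kappa)k(1+O(\epsilon_k)),\qquad \Bigl|\sum_{i<k}(s_{i+1}-\bar s_i)\Bigr|\le\sqrt k\log k\qquad(j\le k\le m).
\end{equation}
The martingales below are stopped when these bounds fail or the cascade dies.

Let $W_k:=k^{1-\gamma}y_k$ and $W^*:=\max_{k\le m}|W_k|$. We have $|z_k|\le2(|S|+|M_k|)/n$. Summing \eqref{eq:mean} and using $m=o(n)$ gives $|M_k|\le C(W^*k^\gamma+L\sqrt k)$ for $j\le k\le m$. Therefore
\begin{equation}\label{eq:sbar}
 \bar s_k=\theta y_k+O\bigl(W^*k^\gamma/n+L/\sqrt n\bigr).
\end{equation}
The exact recursion for $y$ is $y_{k+1}=y_k+(s_{k+1}-y_k)/X_{k+1}$. Since $1-\gamma=(1-\theta)/(1-\kappa)$, it follows from \eqref{eq:Xk} and \eqref{eq:sbar} that
\[
 W_{k+1}-W_k=\frac{(k+1)^{1-\gamma}}{X_{k+1}}(s_{k+1}-\bar s_k)+O\Bigl(\frac{W^*\epsilon_k}k+\frac{Lk^{-\gamma}}{\sqrt n}\Bigr).
\]
Summing, we obtain, uniformly in $j\le k\le m$,
\begin{equation}\label{eq:W}
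 W_k=W_j+\mathcal M_k+O(W^*j^{-1/2}\log j)+(1+W^*)\,o(1).
\end{equation}
Here $o(1)$ vanishes as $n\to\infty$, and $\mathcal M$ is a martingale with $\E\max_k\mathcal M_k^2\le Cj^{1-2\gamma}$. Since $|W_k|\le j$ for $k\le j$, this shows that $W^*$ is tight. As $\gamma\le\theta<1$, the error terms in \eqref{eq:W} are then $o_\pr(j^{1/2-\gamma})$. In particular, $\max_{j\le k\le m}|W_k-W_j|\to0$ in probability.

It remains to keep $W_m$ away from zero. Generate the labels as $s_{k+1}=\sign(\bar s_k-V_k)$, with $V_k$ independent and uniform on $[-1,1]$. Let $s'_{k+1}:=\sign(-V_k)$. Then $s_{k+1}-\bar s_k-s'_{k+1}$ is a martingale difference with conditional variance at most $2|\bar s_k|$. By \eqref{eq:sbar}, this is $o_\pr(1)$ uniformly in $j\le k<m$. Hence
\[
 W_m=W_j+\frac1{1-\kappa}\sum_{k=j}^{m-1}k^{-\gamma}s'_{k+1}+o_\pr(j^{1/2-\gamma}).
\]
The sum is independent of $W_j$. It is asymptotically normal, with standard deviation of order $j^{1/2-\gamma}$. So for every $\delta>0$ and all large $j$,
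\[
 \limsup_n\ \pr\bigl(t_m<\infty,\ |W_m|\le\delta j^{1/2-\gamma}\bigr)\le C\delta.
\]
Thus $1/W_m$ is tight. Finally, \eqref{eq:Xk} and \eqref{eq:sbar} give
\[
 M_m=\theta\sum_{k<m}k^{\gamma-1}W_k+o_\pr(m^\gamma)=\frac\theta\gamma\,m^\gamma\bigl(W_m+o_\pr(1)\bigr).
\]
All claims follow, since $W_m-W_j\to0$ in probability. \qed

\subsection{Proof of Lemma~\ref{lem:good}}

(a) These are scalar and matrix Bernstein bounds. Off the diagonal, the entries of $B$ are centered and bounded by $1/d$, and their variances sum to at most $2/d$ in each row and column. For the last claim, the numbers of two-edge connections have mean at most $4d^2/n\le4$.

(b) The total rate is $n\ip{\one-x}{Px}$. By (a), $\ip\one{Px}=\rho(1+O(\beta))$ and $\ip x{Px}\le2\rho^2+\beta\rho$, which gives the first estimate. The first two terms of \eqref{eq:Px} contribute at least $(1-\theta)n\rho(1-\rho)$ to the rate. The entries of $B\one$ and $B^\top\one$ are $O(\beta)$, and $\|B\|\le\beta$. So $|\ip{\one-x}{Bx}|\le C\beta\min\{\rho,1-\rho\}$, which gives the second estimate.

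Let $\chi_k:=\max_v\E_Gx_v(t_k)$. The vertex $v$ is explored next with probability at most $(Px)_v$ divided by the total rate. For $k\le cn$, this gives
\[
 \chi_{k+1}\le\chi_k\Bigl(1+\frac{1+C(\beta+k/n)}k\Bigr).
\]
Since $\chi_1=1/n$ and $\beta L\le1$, we get $\chi_k\le Ck/n$. For $k>cn$ the bound is trivial.

(c) By Markov's inequality, it suffices to prove that these events hold w.o.p.\ under $\pr$. By (b), $\E_Ge^{ct_n}\le n^C$ on good graphs, so $t_n\le L^2$ w.o.p. Before $T(v)$, the cascade coincides with the cascade on $G-v$, which is independent of the row $(A_{vu})_u$ given $\sigma$. Bernstein's inequality, applied to each of its at most $n$ states, gives the bound on $(Bx)_v$.

For the bound on $\mu$, let $M_k^*:=\max_{i\le k}|M_i|$. Up to time $L^2$, we have $X_k\ge ke^{-\kappa L^2}$, and integration by parts gives $|Y_k|\le(1+\kappa L^2)M_k^*$. So $|y_k|\le(1+1/L)M_k^*/k$. Also $|z_k|\le C(k+|S|)/n$. Let $\tilde M_k:=M_k-kS/n$, so that $z_k=S/n-\tilde M_k/(n-k)$. By \eqref{eq:mean},
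\[
 \tilde M_{k+1}=\Bigl(1-\frac1{n-k}\Bigr)\tilde M_k+(s_{k+1}-\bar s_k)+E_k,\qquad
 |E_k|\le\Bigl(\frac{\theta+C/L}k+\frac Cn\Bigr)M_k^*+\frac{CL^2}n.
\]
Solving this recursion puts monotone weights in $[0,1]$ on the inputs. By Abel summation and Azuma's inequality, w.o.p.
\[
 M_k^*\le CL\sqrt k+\sum_{i<k}\Bigl(\frac{\theta+C/L}i+\frac Cn\Bigr)M_i^*\qquad\text{for all }k.
\]
Gronwall's inequality gives $M_k^*\le CL\bigl(\sqrt k+\sum_{i<k}i^{-1/2}(k/i)^\theta\bigr)\lesssim k^{\max\{\theta,1/2\}}$. Dividing by $n$ gives $|\mu|\lesssim\varepsilon\sqrt\rho$. \qed

\subsection{Proof of Proposition~\ref{prop:expansion}}

Stop the cascade at $t_k$, or earlier if a bound in Lemma~\ref{lem:good}(c) fails. Call this time $\tau$. The quantity in the proposition is bounded and $\tau=t_k$ w.o.p., so it suffices to work up to $\tau\le L^2$. Let $\bar\rho:=k/n$. Call a process $R$ \emph{negligible} if
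\[
 \E_G\sup_{t\le\tau}R(t)^2\lesssim\bar\rho\,(\nu^4+1/n).
\]
Let $\omega(t):=\exp(-\int_0^t\rho)$. For a process $R$ with $R(0-)=0$, let $\mathcal DR(t):=\int_{[0,t]}\frac{\omega(t)}{\omega(s)}\,dR(s)$. Integration by parts gives $|\mathcal DR(t)|\le2\sup_{s\le t}|R(s)|$. So both $\mathcal D$ and integration in time preserve negligibility.

The coordinates of $Z:=x-\int_0^t(\one-x)Px\,ds$ are martingales with no common jumps. By \eqref{eq:Px} and variation of constants,
\begin{equation}\label{eq:decomposition}
 x=(1-\omega)\one+\xi+e,\qquad \xi:=\mathcal DZ,\qquad e:=\mathcal D\int_0^t(\one-x)(\theta\mu\sigma+Bx)\,ds.
\end{equation}
By Lemma~\ref{lem:good}, up to time $\tau$,
\begin{equation}\label{eq:e}
 \max_v|e_v|\lesssim\nu,\qquad \|e\|\lesssim\nu\sqrt{\bar\rho},\qquad \max_v|\xi_v|\lesssim1.
\end{equation}

\emph{Linear and quadratic forms in $\xi$.} Let $g$ be a fixed vector with $\|g\|\lesssim1$. By Doob's inequality and Lemma~\ref{lem:good}(b),
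\[
 \E_G\sup_{t\le\tau}\ip gZ^2\le\frac4{n^2}\sum_vg_v^2\,\E_Gx_v(t_k)\lesssim\frac{\bar\rho}n.
\]
So $\ip g\xi$ is negligible. The same computation applies to a stochastic integral against $Z$ whose integrand is bounded coordinatewise by $|g|$.

Since $d\xi=-\rho\xi\,dt+dZ$, the quadratic form $\Xi:=\ip{f\xi}{B\xi}$ satisfies
\[
 d\Xi=-2\rho\,\Xi\,dt+\ip{fB\xi_-+B^\top(f\xi_-)}{dZ}+\frac1n\sum_vf_vB_{vv}\,dx_v.
\]
Let $|B|$ be the matrix of absolute values of $B$; its row and column sums are bounded. By \eqref{eq:e}, the integrand is coordinatewise $\lesssim|f|+|B|^\top|f|$, a fixed vector of bounded norm. The last term has total variation at most $2\sqrt{\bar\rho}/n$. The damping $-2\rho\,\Xi$ is handled as for $\mathcal D$. Hence $\Xi$ is negligible.

\emph{The drift.} Since $f\perp\one$, we have $\ip fx=\ip f\xi+\ip fe$, and the first term is negligible. The integrand of $\ip fe$ has two parts. Since $f\perp\sigma$, the first part is
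\[
 \theta\mu\ip{f\sigma}{\one-x}=-\theta\mu\ip{f\sigma}\xi-\theta\mu\ip{f\sigma}e.
\]
It is negligible by \eqref{eq:e}, because $|\mu|\lesssim\varepsilon\le\nu$.

The second part is $\ip{f(\one-x)}{Bx}$. Replacing $\one-x$ by $\omega\one-\xi$ changes it by at most $\max_v|e_v|\,\|Bx\|\lesssim\nu^2\sqrt{\bar\rho}$. Averaging \eqref{eq:decomposition} over the vertices gives
\begin{equation}\label{eq:omega}
 \rho=1-\omega+\ip\one{\xi+e}.
\end{equation}
So $x=\rho\one+\xi+e'$ with $\|e'\|\le\|e\|+|\ip\one\xi|$, and the contribution of $Be'$ is negligible. What remains is
\[
 \ip{f(\omega\one-\xi)}{B(\rho\one+\xi)}=\omega\rho\ip f{B\one}+\omega\ip{B^\top f}\xi-\rho\ip{fB\one}\xi-\Xi.
\]
Only the first term on the right is not negligible.

Thus, up to a negligible process, $\ip fx$ equals
\[
 \ip f{B\one}\,\mathcal D\int_0^t\omega\rho\,ds=\ip f{B\one}\,\omega(t)\int_0^t\rho\,ds=H(\omega)\ip f{B\one}.
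\]
On $[0,1]$ we have $|H(s)-H(s')|\lesssim|s-s'|+1/n$, and $|\ip f{B\one}|\le\beta$. By \eqref{eq:e} and \eqref{eq:omega}, replacing $\omega$ by $1-\rho$ makes a negligible difference. At time $t_k$ we have $\rho=k/n$, which completes the proof. \qed

\end{document}
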